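\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\ve}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newenvironment{St}[1]{\par\medskip\noindent{\bf #1: }\slshape}{\par\medskip}
\newcommand{\Pf}{\noindent{\it Proof. }}
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Graded sums of tensor and fusion multiplicities\\[3pt] and the column sums of the modular $S$ matrix}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Coquereaux and Zuber proved that the tensor or fusion products $\lambda\otimes\mu$ and $\bar\lambda\otimes\mu$ of a simple Lie algebra have equally many irreducible summands, and that $\Sigma(\kappa)=\sum_\lambda S_{\lambda\kappa}$ vanishes unless $\kappa$ is real. We sharpen both results. For $A_{2m-1}$, $D_{2m+1}$ and $E_6$ the sum rule holds degree by degree for an explicit grading of the weights, classically and at every level, and no finer linear grading has this property. For every simple Lie algebra and every level we show, by a uniform argument, that $\Sigma(\kappa)\ge0$, and we then compute $\Sigma(\kappa)$ in closed form. This gives a necessary and sufficient condition for its vanishing. The condition explains the ``accidental'' zeros observed for $G_2$ and $F_4$, and yields new zeros in types $B$, $C$, $D$ and $E$.
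\end{abstract}

\section*{Introduction}

Let $N_{\lambda\mu}^{\ \ \nu}$ be the tensor or fusion multiplicities of a simple Lie algebra. Coquereaux and Zuber \cite{CZ} found the sum rule $\sum_\nu N_{\lambda\mu}^{\ \ \nu}=\sum_\nu N_{\bar\lambda\mu}^{\ \ \nu}$. They showed that at finite level it amounts to the vanishing of $\Sigma(\kappa)=\sum_\lambda S_{\lambda\kappa}$ for complex $\kappa$, and that $\Sigma(\kappa)$ also vanishes for quaternionic $\kappa$. Their proofs go through the algebras one at a time, and they asked for a conceptual argument, a request repeated in \cite{CZ2}. They also found numerically some real weights of $G_2$ and $F_4$ with $\Sigma(\kappa)=0$, which they left unexplained.

Stronger forms of the sum rule have since been obtained in special situations. The two lists of multiplicities agree up to order for su(3), classically and at all levels \cite{CZ2,CZ3}. The same is true for tensor products of su$(n+1)$ when $\lambda=a\omega_1+b\omega_n$, as conjectured by Pelletier and Ressayre and proved by Grinberg \cite{PR,Gr}. It is false in general \cite{CZ2}. Here we put no restriction on the weights and ask two questions. How far can the sum over $\nu$ be split? And what is the value of $\Sigma(\kappa)$?

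Sect.~1 states the answers as four theorems. Theorems 1 and 2 are the graded sum rules for tensor and fusion products. Theorem 3 writes $\Sigma(\kappa)$ as a positive multiple of a square, and Theorem 4 evaluates that square. They are proved in Sects.~2 to 5, in that order. Sect.~6 describes the zeros of $\Sigma$, and Sect.~7 contains an application and some comments. A short computation for $E_6$ is left to the Appendix.

\section{The main results}

Let $\g$ be a simple Lie algebra of rank $n$, and $\ft$ the real span of its roots. The highest root $\theta$ has $(\theta,\theta)=2$. We write $P$, $Q$, $M$ for the weight, root and coroot lattices in $\ft$, so that $M$ is an even lattice with dual $P$. The Weyl group is $W$, and $\rho$, $\rho^\vee$ are the half sums of positive roots and coroots. Conjugation is the map $\sigma=-w_0:\lambda\mapsto\bar\lambda$. At level $k$ we put $h=k+h^\vee$, and $P_+^k$ and $\hat N_{\lambda\mu}^{\ \ \nu}$ denote the integrable weights and the fusion multiplicities.

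For the algebras that have complex representations, define the {\it degree} of a weight $\nu=\sum\nu_i\omega_i$ by
\begin{equation}\label{deg}
d(\nu)=\begin{cases}
0&A_{2m},\\
\nu_1+\nu_3+\dots+\nu_{2m-1}&A_{2m-1},\\
\big((\nu,\ve_2),(\nu,\ve_4),\dots,(\nu,\ve_{2m})\big)&D_{2m+1},\\
\nu_2+\nu_3+\nu_4+\nu_6&E_6.
\end{cases}
\end{equation}
Here $\ve_i$ is the usual orthonormal basis for $D_n$. The nodes $1,\dots,5$ of $E_6$ form a chain, and node 6 is attached to node 3.

\begin{St}{Theorem 1}
For all dominant weights $\lambda,\mu$ and every $j$,
\begin{equation}\label{graded}
\sum_{\nu:\ d(\nu)=j}N_{\lambda\mu}^{\ \ \nu}=\sum_{\nu:\ d(\nu)=j}N_{\bar\lambda\mu}^{\ \ \nu}.
\end{equation}
Conversely, every linear map on $\ft$ that can replace $d$ in this statement factors through $d$.
\end{St}

\begin{St}{Theorem 2}
Eq.~(\ref{graded}) holds for the fusion multiplicities at every level. Moreover $\sum_{d(\nu)=j}S_{\nu\kappa}=0$ for every $j$ and every $\kappa\ne\bar\kappa$.
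\end{St}

Summing over $j$ gives Theorems 1--3 of \cite{CZ}.

Now let $\g$ be arbitrary. Let $\ft_0,P_0,M_0$ be the $\sigma$-fixed parts of $\ft,P,M$, and let $n_0=\dim\ft_0$. The centralizer $W_0$ of $\sigma$ in $W$ is a reflection group of $\ft_0$, and $\sgn(w)$ denotes the determinant of $w$ {\it on} $\ft_0$. Put $M'=(1+\sigma)M$. Then $(M',P_0)\subset2\Z$ and $M_0/M'\cong\Z_2^r$, where $r$ is the number of nodes fixed by $\sigma$.

For $\gamma\in M_0$ let $q(\gamma)=\frac12(\gamma,\gamma)$ mod 2, except that $q=0$ when $r=0$, that is, for $A_{2m}$. When $r>0$ no node is adjacent to its image, so $q$ vanishes on the generators $\alpha_i^\vee+\sigma\alpha_i^\vee$ of $M'$. Thus $q$ is always a function on $M_0/M'$. For $x\in P_0$ set
\begin{equation}\label{Gamma}
\cG(x)=\sum_{\gamma\in M_0/M'}(-1)^{(x,\gamma)+hq(\gamma)},\qquad
\Gamma(x)=\sum_{w\in W_0}\sgn(w)\,e^{\pi i(x,w\rho)/h}\,\cG(x+w\rho).
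\end{equation}

\begin{St}{Theorem 3}
For every $\g$, every $k$ and every $\kappa\in P^k_+$ one has $\Sigma(\kappa)\ge0$. More precisely, $\Sigma(\kappa)=0$ if $\kappa\neq\bar\kappa$, and
\begin{equation}\label{square}
S_{0\kappa}\,\Sigma(\kappa)=\frac{|\Gamma(\kappa+\rho+h\rho^\vee)|^2}{2^r\,|P_0/hM_0|}\qquad\text{if }\kappa=\bar\kappa .
\end{equation}
\end{St}

When $\sigma=1$, this is essentially known from the theory of orientifolds. In that case $\Sigma(\kappa)$ is the squared modulus of a crosscap coefficient, by Bantay's formula for the Frobenius--Schur indicator \cite{Ba} and the Klein bottles of \cite{PSS,HSSo}. These coefficients were expressed through lattice Gauss sums by Huiszoon, Schalm and Schellekens \cite{HSS}. That picture suggested (\ref{Gamma}). Our proof is independent of it and covers $\sigma\ne1$, which is where the sum rule has content.

As observed in \cite{CZ}, the automorphisms of the alcove permute the entries of the column $(S_{\lambda\kappa})_\lambda$ and multiply that column by the values of the central character of $\kappa$. Hence
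\begin{equation}\label{centre}
\Sigma(\kappa)=0\quad\text{if }\kappa\notin Q .
\end{equation}
This includes the quaternionic weights, for which $(\kappa,2\rho^\vee)$ is odd. It remains to treat $\kappa=\bar\kappa\in Q$.

Put $s(t)=2\sin(\pi t/h)$ and $c(t)=2\cos(\pi t/h)$. For a list $Y=(y_i)$ put $s(Y)=\prod s(y_i)$, $c(Y)=\prod c(y_i)$, and
\[
\Delta(Y)=\prod_{i<j}s(y_i-y_j),\qquad \Pi(Y)=\prod_{i<j}s(y_i-y_j)\,s(y_i+y_j),\qquad T(Y)=\sum_i c(2y_i).
\]
The sublists of even and of odd entries are $Y_e$ and $Y_o$. Below, $Y$ is the list of coordinates of a vector $y\in\ft_0$, with the following conventions.
\begin{itemize}
\item For $A_n,B_n,C_n,D_n,F_4,E_8$ the coordinates are Bourbaki's. For $A_n$ they add up to zero. For $C_n$ our normalization gives $(\ve_i,\ve_i)=\frac12$. For $D_{2m+1}$ the last coordinate is $0$ and is omitted.
\item For $E_6$ there are four coordinates on $\ft_0$. The $\sigma$-fixed roots are $\pm\ve_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$, and $(\ve_i,\ve_i)=2$.
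\item For $E_7$ there are eight coordinates with sum zero. The roots are the $\ve_i-\ve_j$ and the vectors $\frac12(\pm1,\dots,\pm1)$ with sum zero.
\end{itemize}
Finally let $\rho_8=(16,12,10,8,6,4,2,0)$ and $\rho_7=\rho_8-\frac{29}4(1,\dots,1)$.

\begin{St}{Theorem 4}
Let $\kappa=\bar\kappa\in P^k_+\cap Q$ and $y=\kappa+\rho$.

\noindent{\rm(a)} For $A_n$, with $K=\sqrt{n+1}$ if $n=2m$ and $K=\sqrt{(n+1)/h}$ if $n=2m-1$,
\[
\Sigma(\kappa)=K\prod_{i=1}^m\cot\frac{\pi y_i}h .
\]
{\rm(b)} Let $k$ be odd. For $D_n$ and $E_n$, with $K=|P/Q|^{1/2}h^{-r/2}$, and for $G_2$, with $K=1/(\sqrt3\,h)$,
\[
\Sigma(\kappa)=K\prod_{\alpha>0,\ \sigma\alpha=\alpha}\Big(\tan\frac{\pi(y,\alpha)}{2h}\Big)^{(-1)^{(y,\alpha^\vee)}} .
\]
{\rm(c)} In the remaining cases $\Sigma(\kappa)=0$ unless some $W_0$-conjugate of $y$ satisfies the condition in the table. If one does, replace $y$ by it. Then $S_{0\kappa}\Sigma(\kappa)=K\,h^{-n_0}\cF^2$.
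\end{St}
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\g&h&\text{condition}&K&\cF\\ \hline
B_n&\text{even}&y_i\equiv\frac12 \bmod 2&2^{n-2}&\Delta(Y)\,c(\frac12\sum y_i)\\
B_n&\text{odd}&y_i\equiv\frac12 \bmod 2&1/4&\Pi(Z)\,(c(Z)+s(Z)),\quad z_i=\frac{h-2y_i}4\\
C_n&\text{any}&|Y_o|=\lceil n/2\rceil&1&\Pi(\frac12Y_e)\,\Pi(\frac12Y_o)\,s(Y_e)\,c(\frac12Y_o)\\
D_{2m}&\text{even}&|Y_o|=m&4^{m-1}&\Pi(Y_e)\,\Pi(Y_o)\,(c(Y_e)+c(Y_o))\\
D_{2m+1}&\text{even}&|Y_o|=m&4^{m-1}&s(Y)\,\Pi(Y_e)\,\Pi(Y_o)\,(c(Y_e)+c(Y_o))\\
E_6&\text{even}&y_i\in\Z,\ \sum y_i\text{ odd}&4&\Pi(Y)\,s(2Y)\,T(Y)\\
E_7&\text{even}&y\equiv\rho_7\bmod 2P&2^6&\Delta(Y)\,T(Y)\\
E_8&\text{even}&y\equiv\rho_8\bmod 2P&2^8&\Pi(Y)\,T(Y)\\
F_4&\text{even}&y\equiv\ve_1\bmod 2P&4&s(2y_1)\,\Pi(Z)\,s(Z),\quad Z=(y_2,y_3,y_4)\\
F_4&\text{odd}&y_i\in\Z,\ \sum y_i\text{ odd}&1&\Pi(Z)\,s(2Z)\,T(Z),\quad Z=\frac{h+1}2Y\\
G_2&\text{even}&y\notin2P&4/3&s\big((y,\alpha)\big)\,s\big(2(y,\beta)\big)
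\end{array}
\]
In the last line, $\alpha$ and $\beta$ are the long and the short positive root for which $(y,\alpha^\vee)$ and $(y,\beta^\vee)$ are even. For $B_n$ the condition can always be met by changing signs. The factor $S_{0\kappa}$ is given by the Kac--Peterson formulae \cite{DFMS}
\begin{equation}\label{KP}
S_{0\kappa}=|P/hM|^{-1/2}\prod_{\alpha>0}s\big((\kappa+\rho,\alpha)\big)>0,\qquad
S^*_{\lambda\kappa}=S_{0\kappa}\,\chi_\lambda\Big(\frac{\kappa+\rho}h\Big),
\end{equation}
where $\chi_\lambda(u)=\sum_\beta m_\lambda(\beta)e^{2\pi i(\beta,u)}$ is the character of the irrep $V_\lambda$.

\section{Graded sums (classical case). Proof of Theorem 1}

For $A_{2m}$ the identities in Theorems 1 and 2 are those of \cite{CZ}. They also follow from Theorem 3, see Sect.~7.1. In proving these identities we therefore take $\g=A_{2m-1}$, $D_{2m+1}$ or $E_6$.

\subsection{The sum rule}

Let $G$ be the simply connected complex group of $\g$. Lift $\sigma$ to the automorphism of $G$ that permutes the Chevalley generators. Its fixed subgroup $H$ is Sp$(2m)$, Spin$(4m+1)$ or $F_4$. Since $V_{\bar\lambda}$ is the twist of $V_\lambda$ by $\sigma$, these two irreps have the same restriction to $H$.

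\begin{St}{Lemma 1}
For each value $j$ taken by $d$ on dominant weights there is an irrep $U_j$ of $H$ such that $\dim{\rm Hom}_H(U_j,V_\nu)=\delta_{j,d(\nu)}$ for all $\nu$.
\end{St}

This is an instance of multiplicity free induction, for which see \cite{PvP}, and we claim no novelty for it. The idea of an induced representation that contains every irrep once goes back to the models of \cite{BGG,GZ}. We include a proof for completeness.

\medskip
\Pf For $D_{2m+1}$ let $U_j$ have highest weight $(j_1,j_1,j_2,j_2,\dots,j_m,j_m)$. The claim is then the interlacing rule for ${\rm so}(4m+1)\subset{\rm so}(4m+2)$.

In the other two cases let $U_1$ be $\C^{2m}$, respectively the adjoint representation of $F_4$. Call $\varpi$ its highest weight, and let $U_j$ have highest weight $j\varpi$. Let $H'\subset H$ be the stabilizer of a highest weight vector of $U_1$. The orbit of this vector has dimension $2m$, respectively 16, so $\dim H'=m(2m-1)$, respectively 36. This is the number of positive roots of $\g$. Hence $X=G/H'$ has the dimension of a Borel subgroup $B$ of $G$.

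The maximal torus of $H$ acts on $X$ from the right. Say that a regular function on $X$ has degree $j$ if it has weight $j\varpi$ for this action. In any $H$-module, the $H'$-fixed vectors of weight $j\varpi$ are exactly the highest weight vectors of that weight. By Frobenius reciprocity, the $B$-eigenfunctions of weight $\nu$ and degree $j$ therefore form a space of dimension $\dim{\rm Hom}_H(U_j,V_\nu^*)=\dim{\rm Hom}_H(U_j,V_\nu)$.

Each $V_{\omega_i}$ contains $U_{d(\omega_i)}$. Indeed $\Lambda^i\C^{2m}$ contains $U_0$ for even $i$ and $U_1$ for odd $i$. For $E_6$ we have ${\bf27}={\bf26}+{\bf1}$ and ${\bf78}\supset{\bf52}$, while $\Lambda^2{\bf27}$ and $\Lambda^3{\bf27}$ both contain $\Lambda^2{\bf26}\supset{\bf52}$. So there are nonzero eigenfunctions $f_i$ of weight $\omega_i$ and degree $d(\omega_i)$.

Take a point of $X$ where no $f_i$ vanishes. All the $\omega_i$ are trivial on its stabilizer in $B$, which is thus unipotent. Since $\prod f_i$ has weight $\rho$, this stabilizer fixes a vector of $V_\rho^*$ whose lowest weight component is nonzero. No nonzero combination of positive root vectors kills such a vector: its part of least height acts nontrivially on the lowest weight vector, because $\rho$ is regular. So the stabilizer is trivial and $B$ has a dense orbit. An eigenfunction is then determined up to a scalar by its weight $\nu$. It must be $\prod f_i^{\nu_i}$, which has degree $d(\nu)$. \eop

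By Lemma 1, the left side of (\ref{graded}) equals $\dim{\rm Hom}_H(U_j,V_\lambda\otimes V_\mu)$. This does not change when $\lambda$ is conjugated, which proves (\ref{graded}).

\subsection{No finer grading exists}

Let $\ell$ be a linear map that can replace $d$. Taking $\mu=0$ gives $\ell\circ\sigma=\ell$. Now let $\lambda$ be minuscule. The summands of $\lambda\otimes\mu$ are the $\mu+\beta$, where $\beta$ runs over the weights of $V_\lambda$ such that $\beta_i\ne-1$ whenever $\mu_i=0$. Vary $\mu$ and apply inclusion--exclusion. For every set $J$ of nodes, we find that the multiset
\[
\{\ell(\beta):\ \beta\text{ a weight of }V_\lambda,\ \beta_i=-1\text{ for all }i\in J\}
\]
is the same for $\lambda$ and $\bar\lambda$. If $J$ selects a single weight $\beta$ of $V_\lambda$ and a single weight $\beta'$ of $V_{\bar\lambda}$, then $\ell(\beta-\beta')=0$.

For $A_n$, take $\lambda=\omega_1$ and $J=\{i\}$. Then $\beta-\beta'=\omega_{i+1}-\omega_{i-1}$, with $\omega_0=\omega_{n+1}=0$.

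For $D_{2m+1}$, take a spinor representation and $J=\{1,3,\dots,2i-3\}\cup\{2i,2i+2,\dots,2m\}$, with $1\le i\le m+1$. This fixes every coordinate except the $(2i-1)$-th, so $\beta-\beta'=\pm\ve_{2i-1}$.

In both cases the differences span $\ker d$. The case of $E_6$ is in the Appendix. \eop

\section{Graded sums (affine case). Proof of Theorem 2}

We first reduce the problem to large levels. There it becomes local near a vertex of the alcove, and we apply Theorem 1 to the root system of that vertex.

\subsection{Reduction to large levels}

Call a real linear form $\ell$ on $\ft$ {\it admissible} if it factors through $d$. Let $R=\C[P]^W$, with the involution $\overline{e^\beta}=e^{-\beta}$. Let $I\subset R$ be the ideal generated by the elements $b-\bar b$. Finitely many of them suffice. Theorem 1 says that for admissible $\ell$ the linear functional $\chi_\nu\mapsto e^{\ell(\nu)}$ vanishes on $I$.

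Let $\C[P]$ act on functions on $P$ by $(e^\beta f)(x)=f(x+\beta)$. Let $f_h^\ell$ be the function that is antisymmetric under $W\ltimes hM$ and equals $e^{\ell(x)}$ in the open alcove $\{(x,\alpha_i)>0,\ (x,\theta)<h\}$. The affine Racah--Speiser formula \cite{DFMS} reads
\[
(\chi_\lambda f_h^\ell)(\mu+\rho)=\sum_\nu\hat N_{\lambda\mu}^{\ \ \nu}\,e^{\ell(\nu+\rho)} .
\]
As exponentials are linearly independent, the first assertion of Theorem 2 follows from the next lemma.

\begin{St}{Lemma 2}
$If_h^\ell=0$ for all $h\ge h^\vee$ and all admissible $\ell$.
\end{St}

For a positive integer $p$, the ring homomorphism $\psi_p:e^\beta\mapsto e^{p\beta}$ maps $I$ into $I$. Also $f^\ell_h(x)=f^{\ell/p}_{ph}(px)$, so that
\[
(af_h^\ell)(x)=\big(\psi_p(a)f^{\ell/p}_{ph}\big)(px).
\]
It is therefore enough to prove Lemma 2 for $h$ larger than some bound independent of $\ell$.

\subsection{Localization at a vertex}

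Let $a$ be one of the finitely many generators $b-\bar b$ of $I$. Since $af_h^\ell$ is antisymmetric, we need only evaluate it at a point $x$ of the open alcove. Put $\alpha_0=-\theta$. One of the affine Dynkin labels of $x$, say $x_j$, is at least $h/h^\vee$. Let $v$ be the vertex opposite to the $j$-th wall, and let $\Phi_v$ be the root system with simple roots $\alpha_i$, $0\le i\le n$, $i\neq j$. Its Weyl group $W_v$ acts with centre $v$.

For $w\in W_v$, the vector $x-wx$ is a nonnegative combination of these simple roots, so $(wx)_j\ge x_j$. For large $h$ it follows that $(w(x+\beta))_j>0$ for all $w\in W_v$ and all $\beta$ occurring in $a$. Thus $W_v$ alone brings each $x+\beta$ into the closed alcove, and away from the $j$-th wall. The classical Racah--Speiser formula for $\Phi_v$ now gives
\[
(af_h^\ell)(x)=e^{\ell(v+\rho_v)}\,L_v\big(a\,\chi^v_{x-v-\rho_v}\big).
\]
Here $\rho_v$ and $\chi^v_\nu$ are the Weyl vector and the irreducible characters of $\Phi_v$, and $L_v(\chi^v_\nu)=e^{\ell(\nu)}$. We must show that $L_v$ kills every multiple of $a$ in the character ring of $\Phi_v$.

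This follows from Theorem 1 whenever $\Phi_v=\Phi'\times\Phi''$, where $\ell$ restricts to an admissible form for $\Phi'$ and all characters of $\Phi''$ are real. ($\Phi''$ may be empty.) We check that this covers all vertices but one.

For $D_n$ with $n$ odd, $\Phi_v=D_p\times D_{n-p}$. Here $p=0$ if $j=0,1$, $p=n$ if $j=n-1,n$, and $p=j$ otherwise. Up to signs, the standard bases of the two factors are $(\ve_p,\dots,\ve_1)$ and $(\ve_{p+1},\dots,\ve_n)$. Let $\Phi'$ be the factor of odd rank. The even positions in its basis are occupied by the $\ve_i$ with $i$ even, so $\ell$ is admissible for $\Phi'$.

For $A_{2m-1}$ and $E_6$, a form is admissible exactly when it takes opposite values on adjacent simple roots. It then has the same property on the extended diagram. This settles $\Phi_v=A_{2m-1}$, $E_6$ and $A_5\times A_1$.

There remains the vertex of $E_6$ with $\Phi_v=A_2^3$. In each factor let $\varpi,\varpi'$ be the fundamental weights, with $\varpi'$ attached to the node $i\in\{2,4,6\}$. Then $\ell(\varpi+\varpi')=0$. The irrep $p\varpi+p'\varpi'$ has exactly one line fixed by the SL(2) of $\alpha_i$. This line has weight $(p-p')\varpi$, on which $\ell$ takes the value $\ell(p\varpi+p'\varpi')$. Hence for any virtual character $\chi$ of $\Phi_v$,
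\[
L_v(\chi)=\sum_{\beta\perp\alpha_2,\alpha_4,\alpha_6}e^{\ell(\beta)}\times\Big(\text{coefficient of }e^\beta\text{ in }\chi\prod_{i=2,4,6}(1-e^{\alpha_i})\Big).
\]
Now $\ell$ is a multiple of the scalar product with $\alpha_2+\alpha_3+\alpha_4+\alpha_6$. So $L_v(\chi)$ depends only on the restriction of $\chi$ to the span of $\alpha_2,\alpha_3,\alpha_4,\alpha_6$. These roots form a $D_4$, whose Weyl group contains $-1$. Therefore $b$ and $\bar b$ have the same restriction, and $L_v$ kills the multiples of $a$. Lemma 2 is proved.

Finally let $u$ be the vector with components $u_\nu=\delta_{j,d(\nu)}$. We have shown that $\hat N_\lambda u=\hat N_{\bar\lambda}u$. By the Verlinde formula, the columns of $S$ are orthonormal eigenvectors of $\hat N_\lambda$, with eigenvalues $S_{\lambda\kappa}/S_{0\kappa}$. If $u$ is not orthogonal to the column $\kappa$, then $S_{\lambda\kappa}=S_{\bar\lambda\kappa}=S_{\lambda\bar\kappa}$ for all $\lambda$, so $\kappa=\bar\kappa$. This last step is the argument of \cite[Sect.~4]{CZ}. \eop

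\section{Proof of Theorem 3}

This section does not use the two preceding ones. Now $G$ is the compact simply connected group, with $\sigma$ lifted as before. For $u\in\ft_0$ put
\[
\cD(u)=\sum_{w\in W_0}\sgn(w)\,e^{2\pi i(w\rho,u)} .
\]
We use the twisted Weyl integration formula \cite{We}. If $F$ is continuous and $F(g'g\,\sigma(g')^{-1})=F(g)$ for all $g,g'$, then, with measures of total mass one,
\begin{equation}\label{weyl}
\int_GF=\frac1{|W_0|}\int_{\ft_0/M_0}F(e^{2\pi iu})\,|\cD(u)|^2\,du .
\end{equation}
The next lemma computes a twisted Frobenius--Schur indicator in the sense of \cite{KM}.

\begin{St}{Lemma 3}
For every dominant $\lambda$, the sum of $m_\lambda(\beta)\sgn(ww')$ over the triples $(\beta,w,w')\in P\times W_0\times W_0$ with $\beta+\sigma\beta+w\rho-w'\rho=0$ equals $(-1)^{(\lambda,2\rho^\vee)}|W_0|$.
\end{St}

\Pf By (\ref{weyl}), the sum is $|W_0|\int_G{\rm Tr}_{V_\lambda}(g\,\sigma(g))\,dg$. The integrand is the trace on $V_\lambda\otimes V_\lambda$ of $g\otimes\sigma(g)$ composed with the flip. The twist of $V_\lambda$ by $\sigma$ is its dual, so the tensors fixed by all $g\otimes\sigma(g)$ form a line, spanned by a nondegenerate tensor. The flip preserves this line, and the integral is the sign by which it acts there.

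The principal SU(2) is fixed by $\sigma$, so it fixes this tensor. Its largest irrep in $V_\lambda$ has dimension $(\lambda,2\rho^\vee)+1$ and occurs once. The tensor thus has a nonzero component in the square of that irrep, and the sign is $(-1)^{(\lambda,2\rho^\vee)}$. \eop

Call $x$ {\it singular} if $(x,\alpha)\in h\Z$ for some root $\alpha$, and {\it regular} otherwise. The group $\widehat W_0=W_0\ltimes hM_0$ is the centralizer of $\sigma$ in $W\ltimes hM$. If $x\in\ft_0$ is regular, the unique element that takes $x$ into the open alcove commutes with $\sigma$. So the regular $\widehat W_0$-orbits in $P_0$ are free, and the points $\kappa+\rho$ with $\kappa=\bar\kappa\in P_+^k$ represent each of them once. Regular points are dense in $\ft_0$, so every orbit meets the closed alcove.

\begin{St}{Lemma 4}
$|\Gamma|$ is invariant under $\widehat W_0$ and vanishes at singular points.
\end{St}

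\Pf The function $q$ is $W_0$-invariant, and $q(\gamma+\gamma')\equiv q(\gamma)+q(\gamma')+(\gamma,\gamma')$. Hence $\cG$ is $W_0$-invariant and
\begin{equation}\label{shift}
\cG(x+h\gamma)=(-1)^{(x,\gamma)+hq(\gamma)}\,\cG(x),\qquad\gamma\in M_0 .
\end{equation}
It follows that $\Gamma(wx)=\sgn(w)\Gamma(x)$ and $\Gamma(x+h\gamma)=(-1)^{(x,\gamma)+hq(\gamma)}\Gamma(x)$.

For the vanishing we may take $x$ on a wall of the alcove. If $(x,\alpha_i)=0$, then $x$ is fixed by the reflection of $W_0$ along $\alpha_i+\sigma\alpha_i$, so $\Gamma(x)=0$. If $(x,\theta)=h$, then $x=s_\theta x+h\theta$, so $\Gamma(x)=-(-1)^{h+hq(\theta)}\Gamma(x)$. The exponent is even. Indeed $q(\theta)=1$ when $r>0$, and when $r=0$ we have $\theta\in M'$, so that $h=(x,\theta)$ is even. \eop

\begin{St}{Lemma 5}
If $\lambda\in P_+^k$, the mean value over $x\in P_0$ of $\chi_\lambda(x/h)\,|\Gamma(x)|^2$ is $(-1)^{(\lambda,2\rho^\vee)}\,2^r|W_0|$.
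\end{St}

\Pf Let $\gamma,\gamma'$ run over fixed representatives of $M_0/M'$, and put $\eta=\beta+\sigma\beta+w\rho-w'\rho$. The function to be averaged is the sum over $\beta,w,w',\gamma,\gamma'$ of
\[
m_\lambda(\beta)\sgn(ww')\,(-1)^{(w\rho,\gamma)-(w'\rho,\gamma')+hq(\gamma)-hq(\gamma')}\;e^{\pi i(x,\,\eta+h\gamma-h\gamma')/h}.
\]
The lattice dual to $P_0$ in $\ft_0$ is the projection of $M$, namely $\frac12M'$. So the exponential has mean 1 if $\eta+h\gamma-h\gamma'\in hM'$, and mean 0 otherwise.

In the first case $\eta/h\in M$. On the other hand, for every root $\alpha$,
\[
|(\eta,\alpha)|\le2(\lambda,\theta)+2(\rho,\theta)\le2k+2(h^\vee-1)<2h .
\]
The coroot lattice contains no nonzero minuscule coweight, so $\eta=0$ and then $\gamma=\gamma'$. The remaining sign is $(-1)^{(w\rho-w'\rho,\gamma)}=(-1)^{2(\beta,\gamma)}=1$. There are $2^r$ choices of $\gamma$, and Lemma 3 gives the result. \eop

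Now substitute $x=y+h\rho^\vee$, where $\rho^\vee\in P_0$. Then $\chi_\lambda(x/h)=(-1)^{(\lambda,2\rho^\vee)}\chi_\lambda(y/h)$. Since $w\rho^\vee-\rho^\vee\in M_0$, the function $y\mapsto|\Gamma(y+h\rho^\vee)|$ is again $\widehat W_0$-invariant, and it vanishes at singular $y$. Let $p(\kappa)$ be the right side of (\ref{square}) if $\kappa=\bar\kappa$, and $0$ otherwise. Lemma 5 and (\ref{KP}) give
\[
\sum_{\kappa\in P_+^k}S^*_{\lambda\kappa}\,\frac{p(\kappa)}{S_{0\kappa}}=1\qquad\text{for all }\lambda\in P_+^k .
\]
By unitarity of $S$, we conclude that $p(\kappa)/S_{0\kappa}=\sum_\lambda S_{\lambda\kappa}$. \eop

\section{Closed formulae. Proof of Theorem 4}

\subsection{Preliminaries}

We must compute $|\Gamma(x)|$ at $x=y+h\xi$. By Lemma 4 we may take any $\xi\equiv\rho^\vee$ mod $M_0$, and we may replace $x$ or $y$ by a $W_0$-conjugate. For $A_{2m}$, $E_6$, $E_8$, $F_4$, $G_2$ we take $\xi=0$. The list of coordinates of $x$ is $X$.

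For a list of length $m$ we have the classical determinants, with $1\le i,j\le m$ and signs depending only on $m$:
\begin{equation}\label{dets}
\begin{aligned}
\det s\big((2j-1)y_i\big)&=\pm\Pi(Y)s(Y),&\det s(2jy_i)&=\pm\Pi(Y)s(2Y),\\
\det c\big((2j-1)y_i\big)&=\pm\Pi(Y)c(Y),\qquad&\det c\big((2j-2)y_i\big)&=\pm2\,\Pi(Y).
\end{aligned}
\end{equation}

Suppose that $h$ is even. Then $\cG$ is $2^r$ times the indicator function of $P'=\{z\in P_0:(z,M_0)\subset2\Z\}$, and $x\equiv y$ mod $P'$. So $\Gamma(x)=0$ unless $y\equiv\rho'$ mod $P'$ for some $\rho'\in W_0\rho$. In that case
\begin{equation}\label{even}
|\Gamma(x)|=2^r\Big|\sum_{w\in W'}\sgn(w)\,e^{\pi i(x,w\rho')/h}\Big|,
\end{equation}
where $W'$ is the stabilizer of $\rho'+P'$ in $W_0$. In the lines of the table marked ``even'' one has $K=2^r/|P_0/M_0|$. For these it suffices to show that the sum in (\ref{even}) has modulus $|\cF|$.

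To recognize conjugates of $\rho$, we use the fact that a weight orthogonal to no root, and of the same norm as $\rho$, is conjugate to $\rho$.

\subsection{The case $A_n$}

Here $Y$ will denote the first $m$ coordinates, which $W_0$ permutes with signs. For $n=2m$ we have $\cG=1$, $P_0=M_0$, and $|\Gamma|=|\Pi(Y)s(2Y)|$ by (\ref{dets}).

For $n=2m-1$ we have $r=1$ and $|P_0/M_0|=2$. The $y_i$ lie in $\Z+\frac12$ because $\kappa\in Q$, and we may take $x_i=y_i+h/2$. Then $\cG(x+w\rho)=2$ for all $w$, so $|\Gamma|=2|\Pi(X)s(X)|=2|\Pi(Y)c(Y)|$.

The product over roots in (\ref{KP}) is $\Pi(Y)^2s(2Y)s(Y)^2$ in the first case and $\Pi(Y)^2s(2Y)$ in the second. Since $s(2t)=s(t)c(t)$, part (a) follows.

\subsection{The cases $D_n$, $E_n$, $G_2$ at odd level}

Here $h$ is odd. Note that $\cG$ is periodic modulo $2P_0$. Put $\beta=w\rho-\rho$, so that $\frac12(\beta,\beta)=-(\rho,\beta)$.

For $D_n$ and $E_n$ take $\xi=\rho$. As $\beta\in M_0$, (\ref{shift}) gives $\cG(x+w\rho)=(-1)^{(x,\beta)}\cG(x+\rho)$. As $\kappa\in M_0$, it also gives $\cG(x+\rho)=\cG(y)=\pm\cG(\rho)$. Therefore
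\[
|\Gamma(x)|=|\cG(\rho)|\;\Big|\cD\Big(\frac{h+1}{2h}\,x\Big)\Big|=|\cG(\rho)|\;\Big|\cD\Big(\frac{h+1}{2h}\,y\Big)\Big| .
\]
Now $\cG(\rho)=\sum_J(-1)^{e(J)}$, where $J$ runs over sets of fixed nodes and $e(J)$ counts the edges inside $J$. An isolated node contributes a factor 2. Summing over a leaf contributes a factor 2 and deletes its neighbour. For $D_{2m},D_{2m+1},E_6,E_7,E_8$ this gives $2^{m+1},2^m,2,16,16$. In each case $\cG(\rho)^2=2^r|P_0/M_0|$, so $S_{0\kappa}\Sigma(\kappa)=h^{-n_0}|\cD|^2$.

The sums $a$ of the $\sigma$-orbits of positive roots form a positive root system, with Weyl group $W_0$ and Weyl vector $\rho$. Hence $|\cD(u)|^2=\prod_a4\sin^2\pi(a,u)$. Put $t=(y,\alpha)$. An orbit $\{\alpha,\sigma\alpha\}$ of length two contributes $s(t)^2$, which cancels against (\ref{KP}). A fixed root contributes $s(t/2)^2$ for even $t$ and $c(t/2)^2$ for odd $t$. Dividing by $s(t)$ gives (b).

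For $G_2$ we have $3P\subset M$, so $|\cG|=|\cG(0)|=2$ everywhere. Applying (\ref{shift}) to $3\beta$ gives $\cG(y+w\rho)=(-1)^{3(y,\beta)}\cG(y+\rho)$. Thus $|\Gamma(y)|=2|\cD(\frac{3h+1}{2h}y)|$. We conclude in the same way, using $|P/M|=3$ and $3(y,\alpha)\equiv(y,\alpha^\vee)$ mod 2.

\subsection{The case $B_n$}

Put $b=n(n+1)/2$, so that $\rho^\vee\equiv b\,\ve_1$ mod $M$. Let $\rho'=(\frac12,-\frac32,\frac52,\dots)$. Its entries are $\equiv\frac12$ mod 2. In a suitable order they form a progression of step 2 centred at $\pm\frac12$.

{\it Even $h$.} Take $\xi=b\,\ve_1$. The lattice $P'$ consists of the integer vectors whose entries all have the same parity, and $W'=S_n\times\{\pm1\}$. The sum in (\ref{even}) is thus a sum of two Vandermonde determinants. Its modulus is
\[
|\Delta(X)|\;\big|e^{i\phi}+(-1)^be^{-i\phi}\big|,\qquad \phi=\frac{\pi}{2h}\sum x_i=\frac{\pi}{2h}\sum y_i+\frac{\pi b}2,
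\]
and this is $|\cF|$.

{\it Odd $h$.} If $b$ is even take $x=y$. If $b$ is odd take $\xi=-\ve_1$ and reflect, so that $x=(h-y_1,y_2,\dots,y_n)$. In both cases $x_i\equiv\frac12$ mod 2. For $u\in\Z^n$ the summand of $\cG(u)$ depends only on $\gamma$ mod $2\Z^n$, whence
\[
\cG(u)=\prod_l\big(1+i(-1)^{u_l}\big)+\prod_l\big(1-i(-1)^{u_l}\big).
\]
So $\pm\Gamma(x)$ is the sum of the two determinants with entries $2\sqrt2\,i\sin(\pi x_l\rho'_j/h\mp\pi/4)$. Up to column signs common to both, these entries are $\sqrt2\,i\,s(\rho_j'(x_l\mp h/2))$. Put $v_l=(h-2x_l)/4$. Applying (\ref{dets}) to the lists $-v$ and $\frac h2-v$ gives
\[
|\Gamma(x)|=2^{n/2}\,\big|\Pi(v)\big(c(v)+(-1)^bs(v)\big)\big| .
\]
Since $v_1=(-1)^bz_1$ and $v_l=z_l$ for $l>1$, this is $2^{n/2}|\cF|$. Finally $|P/M|=4$.

\subsection{The case $C_n$}

Here $P=\Z^n$, $M=2\Z^n$ and $\xi=(1,\dots,1)$. We find $\cG(x+w\rho)=2^n$ if $y_i\equiv(w\rho)_i$ mod 2 for all $i$, and 0 otherwise. So $2^{-n}|\Gamma|$ is the modulus of the determinant whose $(i,j)$ entry is $s(jx_i/2)$ if $y_i\equiv j$ mod 2, and 0 otherwise. It vanishes unless $|Y_o|=\lceil n/2\rceil$. In that case it splits into two square blocks, and the first line of (\ref{dets}) gives $|\cF|$.

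\subsection{The case $D_n$ at even level}

The $2m$ coordinates of $\rho$ are $0,\dots,2m-1$ for $D_{2m}$ and $1,\dots,2m$ for $D_{2m+1}$. Take $\xi=m\ve_1$. Again $P'$ consists of the integer vectors whose entries have the same parity, so we need $|Y_o|=m$.

A contributing $w$ either matches all the parities of $x$ and $w\rho$, or mismatches them all. The sum in (\ref{even}) is therefore the sum of a block diagonal and a block antidiagonal determinant. For $D_{2m+1}$ the entries are $i\,s(\rho_jx_l)$. For $D_{2m}$ they are $c(\rho_jx_l)$, with an overall factor $\frac12$, because only even sign changes occur and one $\rho_j$ is zero. Exchanging two blocks of size $m$ costs a sign $(-1)^m$. By (\ref{dets}) the sum is, up to a phase,
\[
\Pi(X_e)\,\Pi(X_o)\,\big(c(X_e)+(-1)^mc(X_o)\big),
\]
times $s(X)$ for $D_{2m+1}$. As $c(x_1)=(-1)^mc(y_1)$, its modulus is $|\cF|$.

\subsection{The cases $E_6$, $E_7$, $E_8$ at even level}

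In each case the sum in (\ref{even}) is built from the Weyl numerator of the defining representation of a classical algebra. Expressing $\rho/2$ as a shifted highest weight of a smaller algebra is a device also used in \cite{NPP}.

For $E_6$, the group $W_0$ is $W(F_4)$. The lattice $P_0=M_0$ is $\Z^4\cup(\Z+\frac12)^4$, and $P'$ consists of the integer vectors with even sum. The three nonzero classes are conjugate. We have $\rho=\frac12(11,5,3,1)$, which is conjugate to $\rho'=(5,3,2,1)$, and $W'$ is the group of signed permutations. The sum is $\det s(2\rho'_jy_i)$. By the character formula for the defining representation of sp(8),
\begin{equation}\label{sp8}
\det s(2\rho'_jy_i)=\pm\Pi(Y)\,s(2Y)\,T(Y).
\end{equation}

For $E_8$, the vector $\rho_8$ is orthogonal to no root and has norm $620=(\rho,\rho)$, so we take $\rho'=\rho_8$. The roots that pair evenly with it are the $\pm\ve_i\pm\ve_j$. Hence $W'$ consists of the signed permutations that preserve the lattice, that is, $W'=W(D_8)$. As $\frac12\rho_8=\rho_{D_8}+\ve_1$, the sum is the Weyl numerator of the vector representation of so(16), namely $\pm\Pi(Y)T(Y)$.

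For $E_7$ we take likewise $\rho'=\rho_7$, of norm $399/2$. The roots that pair evenly with it are the $\ve_i-\ve_j$, and $W'=S_8\times\{\pm1\}$ with $\sgn(-1)=-1$. The vector $\frac12\rho_7$ is the shifted highest weight of the defining representation of su(8). So the sum has modulus $|\Delta(X)\sum_is(2x_i)|$. Taking $\xi=\frac14(3,3,-1,\dots,-1)$ turns this into $|\Delta(Y)T(Y)|$.

\subsection{The case $F_4$, and $G_2$ at even level}

For $F_4$, the lattice $M$ consists of the integer vectors with even sum, $|P/M|=4$, and $\rho=\frac12(11,5,3,1)\notin M$. The three nonzero classes of $P/M$ are conjugate. So are the twelve classes of $P/2P$ outside $M$, which are those of the twelve pairs of short roots. Both conditions in the table can therefore be met exactly when $y\notin M$.

For even $h$, take $\rho'=(2,5,3,1)\equiv\ve_1$ mod $2P$. Then $W'$ is the stabilizer $\Z_2\times W(B_3)$ of $\{\pm\ve_1\}$, and (\ref{dets}) gives $|\cF|$.

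For odd $h$, replacing $\gamma$ by $\gamma+2p$ with $p\in P$ shows that $\cG(u)=(-1)^{2(u,p)}\cG(u)$. So $\cG$ vanishes outside $M$, and $\Gamma(y)=0$ for $y\in M$. Twelve of the sixteen classes of $M/2M$ have $q=1$, so $\cG(0)=-8$. By (\ref{shift}), $\cG(u)=-8(-1)^{q(u)}$ on $M$. Now let $y$ be an integer vector with odd sum, and $\rho'=(5,3,2,1)$. Only the signed permutations $w$ contribute, and for these $\cG(y+w\rho')=\pm8(-1)^{(y,w\rho')}$, with a sign independent of $w$. Thus $|\Gamma|=8|\det s(2\rho'_jz_i)|$, and (\ref{sp8}) applies.

For $G_2$, the three nonzero classes of $P/2P$ are conjugate. The positive coroots have heights $1,1,2,3,4,5$. Those of heights 2 and 4 belong to a long root $\alpha$ and a short root $\beta$, which are orthogonal. Hence $\rho=\alpha+2\beta$, and for $\rho'=\rho$ the group $W'$ is generated by $s_\alpha$ and $s_\beta$. The sum in (\ref{even}) is $-\cF$. This completes the proof of Theorem 4. \eop

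\section{The zeros of $\Sigma(\kappa)$}

\subsection{The criterion}

\begin{St}{Corollary}
$\Sigma(\kappa)>0$ if and only if $\kappa=\bar\kappa\in Q$ and none of the following occurs.
\begin{itemize}
\item $B_n$: $k$ is odd and $\sum y_i\equiv h$ mod $2h$; or $k$ is even and $c(Z)+s(Z)=0$.
\item $C_n$: $|Y_o|\ne\lceil n/2\rceil$.
\item $D_n$: $k$ is even, and either $|Y_o|\neq\lfloor n/2\rfloor$ or $c(Y_e)+c(Y_o)=0$.
\item $E_6$: $k$ is even, and either $\kappa_3$ and $\kappa_6$ are both odd, or else $T(Y)=0$.
\item $E_7$, $E_8$: $k$ is even, and either $y\notin W\rho+2P$, or else $T(Y)=0$.
\item $F_4$: the labels of $\kappa$ at the two short nodes are both odd; or else $k$ is odd and $y_1\equiv h/2$ mod $h$.
\item $G_2$: $k$ is even, $\kappa_l$ is odd, and either $\kappa_s$ is odd or $4\kappa_s+6\kappa_l=3k+2$.
\end{itemize}
Here $y$ is normalized as in Theorem 4, and $\kappa_s,\kappa_l$ are the labels at the short and the long node.
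\end{St}

\Pf Since $y$ is regular, the products in (a) and (b) are nonzero, and so are the factors of $\cF$ that do not appear in the list, with two cases to be examined. Note that for $E_6$ the condition $y\in P'$ says that the labels of $y$ at nodes 3 and 6 are even. For $F_4$, $y\in M$ says that its labels at the short nodes are even.

The first case is $G_2$. If $y\notin2P$, then $\cF=0$ exactly when $(y,\beta)=h/2$. In the alcove only the highest short root can reach this value. That root is $\beta$ when $\kappa_l$ is odd, and then $3(y,\beta)=2\kappa_s+3\kappa_l+5$, while $h=k+4$.

The second case is $F_4$ with $h$ odd, where we must show that $T(Z)\ne0$. The eight numbers $e^{\pm2\pi iz_j/h}$ are distinct roots of unity of odd order. By \cite[Thm.~4.8]{LL}, a minimal vanishing sum of $h$-th roots of unity either is a regular polygon with a prime number of vertices, or has at least $(p_1-1)(p_2-1)+p_3-1$ terms, where $p_1<p_2<p_3$ are the smallest primes dividing $h$. This bound is at least 14. So if $T(Z)=0$, the eight numbers form a triangle and a pentagon. The inverse of the pentagon lies in the same set of eight points, so it meets the pentagon and hence equals it. Inversion then fixes one of its five vertices, which contradicts distinctness. \eop

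\subsection{The accidental zeros}

For $G_2$ the level condition is $\kappa_s+2\kappa_l\le k$. At $k=4,6,8,10,12$ there are $1,2,4,6,9$ weights with both labels odd. The equation $4\kappa_s+6\kappa_l=3k+2$ adds $(\kappa_s,\kappa_l)=(2,1)$ at level 4, $(2,3)$ at level 8, and $(8,1)$, $(2,5)$ at level 12. The totals are $2,2,5,6,11$, and there are no zeros at odd levels.

For $F_4$, the sum of the two fundamental weights at the short nodes is a zero at every level $k\ge3$, and it is the only zero at level 4. At level 3 there is one more, with $Y=(6,5,3,1)$.

These are exactly the numbers found by computer in \cite[Sect.~6.2]{CZ}. The zeros seen there to persist as the level grows are those given by a parity condition.

\subsection{New zeros}

Real weights in $Q$ with $\Sigma(\kappa)=0$ also occur in types $B$, $C$, $D$ and $E$. Some persist with the level. For $C_3$, the weight $\rho$ is a zero at every level $k\ge3$. For $E_6$, the weight $\omega_3+\omega_6$ is a zero at every even level $k\ge6$, and at no odd level.

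Others come from the last factor of $\cF$:
\begin{itemize}
\item $B_4$ at level 3, with $\kappa=\omega_1+\omega_2$ and $Y=\frac12(-11,-7,-3,1)$;
\item $D_4$ at level 18, with $Y=(13,10,8,1)$;
\item $E_8$ at level 2, with $\kappa=\theta$ and $Y=(15,13,11,9,7,5,3,-1)$.
\end{itemize}

\section{Applications and discussion}

\subsection{Positivity of the total multiplicity}

Let $m(\lambda,\mu)=\sum_\nu\hat N_{\lambda\mu}^{\ \ \nu}$. The Verlinde formula and Theorem 3 give
\[
m(\lambda,\mu)=\sum_{\kappa=\bar\kappa}\frac{\Sigma(\kappa)}{S_{0\kappa}}\;S_{\lambda\kappa}S_{\mu\kappa},
\]
where $S_{\lambda\kappa}=S_{\bar\lambda\kappa}$ is real and the coefficients are nonnegative. This is a uniform proof of the sum rule of \cite{CZ}. It also shows that the matrix $m$ is positive semidefinite. In particular
\[
m(\lambda,\mu)^2\le m(\lambda,\lambda)\,m(\mu,\mu).
\]
Taking $k$ large gives the same statements for tensor products.

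The matrix $m$ equals the path matrix $\sum_\lambda\hat N_\lambda$ of \cite[Sect.~8.4]{CZ}, whose eigenvalues are the $\Sigma(\kappa)/S_{0\kappa}$. Theorem 4 thus gives its whole spectrum. For $A_n$ its rank is the number of self-conjugate weights in $P_+^k\cap Q$. For $C_n$ the $y_i$ form a subset of $\{1,\dots,n+k\}$, and the rank is
\[
\binom{\lceil (n+k)/2\rceil}{\lceil n/2\rceil}\binom{\lfloor (n+k)/2\rfloor}{\lfloor n/2\rfloor}.
\]

\subsection{Final comments}

Theorem 1 is optimal among linear gradings; we have not considered other partitions of the dominant weights. In types $B$, $D$ and $E$ at even level, the Corollary involves one explicit trigonometric equation. It decides the question for any given weight, but we have not tabulated its solutions. For some classical series, the bounded Littlewood identities (see \cite{RW}) sum the characters of level at most $k$ at an arbitrary point of the torus, and should offer another route to the corresponding cases of Theorem 4.

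\appendix
\section{The case of $E_6$}

We complete Sect.~2.2 with $\lambda=\omega_1$. Each of the following sets $J$ selects exactly one weight $\beta$ of $V_{\omega_1}$ and one weight $\beta'$ of $V_{\omega_5}$, given here by their Dynkin labels.
\[
\begin{array}{c|c|c|c}
J&\beta&\beta'&\beta-\beta'\\ \hline
\{4,6\}&(0,0,1,-1,1,-1)&(0,0,1,-1,0,-1)&\omega_5\\
\{5,6\}&(0,0,1,0,-1,-1)&(0,0,0,1,-1,-1)&\omega_3-\omega_4\\
\{3,5\}&(0,1,-1,1,-1,0)&(0,0,-1,1,-1,1)&\omega_2-\omega_6
\end{array}
\]
Since $\ell\circ\sigma=\ell$, the map $\ell$ also kills $\omega_1-\omega_5$ and $\omega_2-\omega_4$. These five vectors span $\ker d$.

\medskip
\noindent{\bf An explicit example.} For $\mu=\omega_1+2\omega_5$, the products $\omega_2\otimes\mu$ and $\omega_4\otimes\mu$ are written out in \cite[App.~A]{CZ}, and each has 17 summands. In both lists, 3 summands have degree 0, 12 have degree 1, and 2 have degree 2. At level 3, both products have one summand of degree 0 and three of degree 1.

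\end{document}
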